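\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\vol}{\epsilon}
\newcommand{\Bb}{\bar B}
\begin{document}

\begin{center}
{\LARGE\bf Gravitational and torsion waves on arbitrary teleparallel backgrounds and the loss of causality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The spin-2, spin-1 and spin-0 modes of one-parameter teleparallel gravity are found on an arbitrary solution with non-vanishing axial torsion. The spin-2 and spin-1 modes travel on the light cone. Two scalar torsion waves travel on two other cones, given by a tensor quadratic in the torsion and by its trace reverse. A sum rule for their speeds shows that both cones can be causal only if the background is null radiation. Wherever the axial torsion is timelike or spacelike, however weak, we prove that the linearised equations have no causal stability estimate. Vacuum solutions arbitrarily close to flat space are given on which no such estimate holds for any finite propagation speed. The tidal effect of the scalar waves on a ring of spinless particles is smaller, by two powers of the frequency, than that of a gravitational wave with the same contortion.
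\end{abstract}

\section{Introduction}

Whether torsion can travel as a wave, and whether a gravitational wave (GW) detector would notice it, are old questions in teleparallelism. Garcia de Andrade \cite{GdA} linearised the teleparallel constraint about flat space. He argued that it contains spin-2, spin-1 and spin-0 modes, all obeying d'Alembert's equation, with the scalar carried by the totally skew (axial) contortion. He also related the contortion $K$ to the strain of a ring of particles by $|K|=\omega\,\delta l/l$. In the teleparallel equivalent of general relativity the axial torsion is gauge dependent and has no equation of its own. It acquires one in the one-parameter theory \cite{HS,MHN}, which adds its square to the Lagrangian. That is the theory studied here.

Its waves about flat space are now well understood. There are two gravitons and one massless pseudoscalar, without ghosts for one sign of the parameter, and there is no vector mode \cite{HKPU,GSV,BBDH}. Less is known away from flat space. Kopczy\'nski \cite{Kop} found that the evolution of the frame need not be unique, and Nester \cite{Nes} showed that this happens only on special solutions. The Hamiltonian analysis gives six degrees of freedom in general, with a constraint chain that bifurcates at special field values \cite{CCN,TB} (the theory is Type 2 in \cite{TB}). The mismatch with the linear count reflects a gauge symmetry that is lost at cubic order \cite{BJD}. Field-dependent constraints of this kind have been linked to superluminal characteristics in Poincar\'e gauge theory and in $f(T)$ gravity \cite{CNY,OINC}. Recent work treats Bianchi cosmologies and black holes \cite{HKS,LCY}. As far as we know, the polarisations and speeds of the six modes have not been determined, nor has it been decided whether some open set of solutions is causal.

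In this letter we answer both questions. The method is that of Velo and Zwanziger \cite{VZ}, in which hidden constraints are made explicit before the characteristics are read off. It is completed by the complex-phase argument of the Lax--Mizohata theorem \cite{Lax,Miz,IP}. What is new is the factorised characteristic polynomial, the sum rule between its two non-metric cones, and the failure of causality that follows.

Section 2 derives the modes. Section 3 treats their speeds and proves the loss of causality. Section 4 gives exact backgrounds and returns to the ring of spinless particles. The last section states the limits of the results.

\section{Gravitational-torsion waves in a teleparallel spacetime with axial torsion}

Let $e^a$ be the parallel coframe, $\eta_{ab}={\rm diag}(-1,1,1,1)$ and $\vol=e^0\wedge e^1\wedge e^2\wedge e^3$. Let $\iota_a$ denote contraction with the dual frame. The torsion, its vector part and its axial part are
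\begin{equation}
T^a=de^a,\qquad v=-\iota_aT^a,\qquad H=e_a\wedge T^a .
\end{equation}
One has $d(\iota_a\vol)=v_a\vol$. Hence $d\Omega=v\wedge\Omega$ for every 3-form $\Omega$ with constant frame components. The symbols $\nabla$, $R_{ab}$ and $G_{ab}$ refer to the Levi-Civita connection. With an auxiliary 1-form $A=A_ae^a$ and a constant $\mu\neq0$ of either sign, the Lagrangian is
\begin{equation}
L=\Big(\frac12R-\Lambda+\frac{\mu}{2}A^2\Big)\vol+A\wedge H .
\label{L}
\end{equation}
Variation of $A$ gives
\begin{equation}
J\equiv H+\mu A^a\iota_a\vol=0 .
\label{J}
\end{equation}
So $A$ is the axial torsion vector up to a constant. Eliminating it leaves Einstein's Lagrangian plus a multiple of $H^2$, which is the one-parameter theory.

Now put $\delta e^a=u^a=u^a{}_be^b$. Up to an exact form,
\[
\delta(A\wedge H)=u_{ab}\,(2A\wedge T^a\wedge e^b-dA\wedge e^a\wedge e^b).
\]
For antisymmetric $u_{ab}$ this equals $-u_{ab}\,d(A\wedge e^a\wedge e^b)$. By the rule for constant 3-forms, $d(A\wedge e^a\wedge e^b)=I\wedge e^a\wedge e^b$, with $I$ defined below. The antisymmetric field equation is therefore
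\begin{equation}
I\equiv S_a\wedge e^a=0,\qquad S_a\equiv dA_a+A_av .
\label{I}
\end{equation}
The symmetric one is
\begin{equation}
E^{ab}\equiv G^{ab}+\Lambda\eta^{ab}-2B^{ab}+\mu\Big(A^aA^b-\frac12A^2\eta^{ab}\Big)=0,
\label{E}
\end{equation}
where
\begin{equation}
B^{ab}\vol=\frac12A\wedge(T^a\wedge e^b+T^b\wedge e^a).
\label{B}
\end{equation}
Write $B(k,k)=B^{ab}k_ak_b$. From $A\wedge A=0$ and from (\ref{J}) we get
\begin{equation}
B(A,A)=0,\qquad B^a{}_a=-\mu A^2 .
\label{ids}
\end{equation}
We shall also need the trace reverse
\begin{equation}
\Bb^{ab}=B^{ab}-\frac12\eta^{ab}B^c{}_c=B^{ab}+\frac{\mu}{2}A^2\eta^{ab}.
\label{Bbar}
\end{equation}
By (\ref{E}), $2\Bb^{ab}=R^{ab}-\Lambda\eta^{ab}+\mu A^aA^b$.

Equations (\ref{J}) and (\ref{I}) each have a consequence that is again of first order. The first is
\begin{equation}
N\equiv dJ=T_a\wedge T^a+\mu S^a\wedge\iota_a\vol=0 .
\label{N}
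\end{equation}
For the second, note that $dS_a+v\wedge S_a=A_a\,dv$. This gives $dI+v\wedge I=dv\wedge A-S_a\wedge T^a$. Multiplication by $A$ removes the second derivatives:
\begin{equation}
C\equiv-A\wedge(dI+v\wedge I)=A\wedge S_a\wedge T^a=0 .
\label{C}
\end{equation}

We now linearise about any smooth solution. The perturbation is $U=(u_{ab},\alpha_a)$, where $\alpha_a$ is the variation of the frame component $A_a$. We put $\alpha=\alpha_ae^a$ and
\[
h_{ab}=u_{ab}+u_{ba},\qquad \bar h_{ab}=h_{ab}-\tfrac12\eta_{ab}h^c{}_c,\qquad Z_b=\nabla^a\bar h_{ab}.
\]
The coordinate freedom is handled by using
\begin{equation}
\hat E_{ab}=\delta E_{ab}-\nabla_{(a}Z_{b)}+\tfrac12\eta_{ab}\nabla^cZ_c .
\end{equation}
Square brackets will denote principal symbols, obtained by replacing $\partial$ by a real or complex covector $k$. The operator $\hat E$ is of second order and the others are of first order. We have
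\[
[\delta T^a]=k\wedge u^a,\qquad [\delta v]=\nu\equiv u^a{}_a\,k-k_au^a,\qquad [\delta S_a]=\alpha_ak+A_a\nu ,
\]
and therefore
\begin{align}
[\hat E_{ab}]&=-\tfrac12k^2\,\bar h_{ab},\label{s1}\\
[\delta J]&=-k\wedge u_{ab}\,e^a\wedge e^b,\label{s2}\\
[\delta I]&=k\wedge\alpha+\nu\wedge A,\label{s3}\\
[\delta N]&=2T_a\wedge k\wedge u^a+\mu(k\cdot\alpha+A\cdot\nu)\,\vol,\label{s4}\\
[\delta C]&=A\wedge(\alpha_ak+A_a\nu)\wedge T^a+A\wedge S_a\wedge k\wedge u^a .\label{s5}
\end{align}

Suppose that $k\wedge A\neq0$. Then $[\delta I]$ always lies in the five-dimensional space of 2-forms annihilated by $A\wedge k\wedge$. Likewise $[\delta J]$ lies in the three-dimensional space of 3-forms annihilated by $k\wedge$. One component of each equation is thus missing at this order, and $C$ and $N$ replace them. Near a given point and covector, choose constant matrices $\Pi$ ($5\times6$) and $\Pi'$ ($3\times4$) that are invertible on these two spaces. Then
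\begin{equation}
{\bf P}U=(\hat E,\ \Pi'\delta J,\ \Pi\,\delta I,\ \delta N,\ \delta C)=0
\label{P}
\end{equation}
is a system of 20 equations for 20 unknowns. Let $P(x,k)$ be its symbol.

To compute $\det P$, complete $k$ and $A$ to a basis with covectors $\xi_1,\xi_2$, and write
\begin{equation}
\begin{gathered}
u_{ab}=\tfrac12h_{ab}+\lambda_{ab}+k_aw_b-w_ak_b,\qquad w=fA+w^i\xi_i,\\
\beta\equiv\alpha+(k\cdot w)A=\chi k+\beta' .
\end{gathered}
\end{equation}
Here $\lambda$ is a combination of $A\wedge\xi_1$, $A\wedge\xi_2$ and $\xi_1\wedge\xi_2$, and $\beta'$ is a combination of $A$, $\xi_1$ and $\xi_2$. In the variables $h,\lambda,w^i,\beta',(f,\chi)$ the symbol is block triangular, as we now check.

The row (\ref{s1}) contains only $h$ and contributes $(k^2)^{10}$. The row (\ref{s2}) contains only $\lambda$, and is invertible on it. When $h=\lambda=0$ we have $\nu=(k\cdot w)k-k^2w$, so that
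\begin{equation}
[\delta T^a]=k^a\,k\wedge w,\qquad [\delta S_a]=\beta_ak-k^2A_aw,
\label{dT}
\end{equation}
\begin{equation}
[\delta I]=k\wedge\beta'-k^2\,w^i\xi_i\wedge A .
\end{equation}
The last expression is a $5\times5$ block in $(w^i,\beta')$ and contributes $(k^2)^2$. Finally put $w=fA$ and $\beta=\chi k$. Since $k_aA\wedge T^a\wedge k=B(k,k)\vol$, the rows (\ref{s4}) and (\ref{s5}) become
\begin{equation}
\begin{pmatrix}[\delta N]\\ [\delta C]\end{pmatrix}=
\begin{pmatrix}-2\Bb(k,k)&\mu k^2\\ 0&B(k,k)\end{pmatrix}
\begin{pmatrix}f\\ \chi\end{pmatrix}\vol .
\label{block}
\end{equation}
Hence, with a factor $\Delta$ that does not vanish near the chosen point and covector,
\begin{equation}
\det P=\Delta\,(k^2)^{12}\,B(k,k)\,\Bb(k,k).
\label{det}
\end{equation}

The physical polarisations are the zeros of (\ref{s2})--(\ref{s5}) and of the symbol of the linearised Einstein tensor, taken modulo the gauge modes $u^a=X^ak$. As in general relativity, $h$ can be gauged to zero if $k^2\neq0$. If $k$ is real and null, $h$ can be made transverse and traceless. Such an $h$ has $\nu=0$ and drops out of (\ref{s2}) and (\ref{s3}). So $\lambda=\beta'=0$ in both cases, and the $w^i$ are free exactly when $k^2=0$. If $k$ is null and $k\cdot A\neq0$, the $\xi_i$ can be chosen orthogonal to $k$ and $A$, and the $w^i$ then carry helicities $\pm1$. Eight of the ten factors $k^2$ from (\ref{s1}) belong, as usual, to gauge and gauge-violating modes. We have obtained the following.

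\begin{theorem}
On any solution, for $k\wedge A\neq0$, the characteristic polynomial is
\begin{equation}
(k^2)^4\;B(k,k)\;\Bb(k,k).
\label{char}
\end{equation}
For real $k$ there is no polarisation off its zero set. If $k^2=0$ and $B(k,k)\neq0$ there are exactly four: two spin-2 modes $h_{ab}$ and two spin-1 modes $w^i$. If $k^2\neq0$ and just one of $B(k,k)$ and $\Bb(k,k)$ vanishes, there is exactly one. It is the spin-0 mode
\begin{equation}
u_{ab}=f\,(k_aA_b-A_ak_b),\qquad f\neq0 .
\label{scalar}
\end{equation}
\end{theorem}

The degree of (\ref{char}) is twelve, in agreement with the six degrees of freedom of \cite{CCN,TB}. The spin-1 modes, absent about flat space, are present here. The scalars, however, never obey d'Alembert's equation at short wavelengths. Indeed, if $B=b\,\eta$, then (\ref{ids}) gives $bA^2=0$ and $4b=-\mu A^2$, so $b=0$. Therefore
\begin{equation}
\mbox{neither $B$ nor $\Bb$ is a non-zero multiple of $\eta$.}
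\label{noteta}
\end{equation}
The cones do not depend on the overall size of $B$, so they do not approach the light cone as a given background is scaled towards flat space.

\section{The speed of torsion waves and the loss of causality}

Call a real quadratic form $Q$ \emph{causal} if $Q(k,k)\neq0$ for every complex $k$ with timelike real part. This is equivalent to asking that, in every Lorentz frame, $Q^{00}\neq0$ and the phase velocities $c$ are real with $|c|\le1$. Here $c$ is a root of $Q$ at $k=n-c\,e^0$, with $n$ a unit spatial covector. To see this, note that $|c|>1$ makes $k$ timelike, while a non-real $c$ makes ${\rm Re}(ik)$ timelike. Conversely, a root with timelike real part gives $Q^{00}=0$ or a non-real $c$ in the rest frame of that real part. The metric itself is causal.

When $Q^{00}\neq0$, put $V^i=Q^{0i}/Q^{00}$ and $W^{ij}=V^iV^j-Q^{ij}/Q^{00}$. Then $c=V\cdot n\pm\sqrt{W(n,n)}$. Define
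\begin{equation}
\sigma(Q)=-\sum_i Q^{ii}/Q^{00}={\rm tr}\,W-|V|^2 .
\end{equation}
If $V=0$, this is the sum of the squared speeds along three orthogonal axes. A causal form has $0\le W\le1$ and $|V|\le1$. Hence
\begin{equation}
-1\le\sigma(Q)\le3 .
\label{bound}
\end{equation}
The value $3$ requires $W=1$ and $V=0$, that is $Q\propto\eta$. The value $-1$ requires $W=0$ and $|V|=1$, that is $Q\propto\ell\otimes\ell$ with $\ell$ null.

Let $\sigma=\sigma(B)$ and $\bar\sigma=\sigma(\Bb)$. From $B^a{}_a=-B^{00}(1+\sigma)$ we find
\[
\Bb^{00}=\tfrac12B^{00}(1-\sigma),\qquad \sum_i\Bb^{ii}=\tfrac12B^{00}(3+\sigma).
\]
So the two scalar waves obey the sum rule
\begin{equation}
(\sigma-1)(\bar\sigma-1)=4
\label{sum}
\end{equation}
in every frame in which $B^{00}\Bb^{00}\neq0$.

If both forms are causal, each factor in (\ref{sum}) has modulus at most $2$ by (\ref{bound}). Thus either $\sigma=\bar\sigma=3$ or $\sigma=\bar\sigma=-1$. The first case is excluded by (\ref{noteta}). In the second, $B\propto\ell\otimes\ell$ is traceless. Then (\ref{ids}) gives $A^2=0$ and $A\cdot\ell=0$, so $A$ is parallel to $\ell$. Conversely, such a $B$ is causal and equals $\Bb$. This proves the following.

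\begin{theorem}
At a point of a solution, $B$ and $\Bb$ are both causal if and only if $A$ is null and $B^{ab}$ is a non-zero multiple of $A^aA^b$. In that case $R^{ab}-\Lambda\eta^{ab}$ is also a multiple of $A^aA^b$, so the background has the form of null radiation.
\end{theorem}

Differentiating field equations can introduce spurious characteristics. We must therefore show that these cones carry waves of the original equations. Call a complex $k$ a \emph{regular root} if $k^2\neq0$, $k\wedge A\neq0$, and exactly one of the two forms, say $Q$, vanishes at $k$, with $Q^{ab}k_b\neq0$.

\emph{If $A^2\neq0$, there is a regular root with timelike real part.} By Theorem 2, one of the forms, $Q$, has a root in the open set of covectors with timelike real part. On that set $k^2\neq0$, so by (\ref{Bbar}) the two forms have no common root there. Also $Q\neq0$, because its trace is $\pm\mu A^2$. If $Q$ has rank at least two, the roots with $Q^{ab}k_b=0$ or $k\wedge A=0$ are nowhere dense in its quadric. A small displacement along the quadric then gives a regular root. If $Q=\pm y\otimes y$ has rank one, then $y$ is spacelike, since otherwise $Q$ would be causal. The other form is then proportional to ${\rm diag}(1,1,-1,-1)$ in a frame with $y$ along $e^1$. It has rank four and is not causal, so we use it instead.

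Now let $k_0$ be a regular root at a point, which we take as the origin $x=0$. We construct a solution of the linearised equations of the form
\begin{equation}
U=e^{\tau\theta}\sum_{j\ge0}\tau^{-j}U_j,\qquad \theta(0)=0,\quad d\theta(0)=k_0 .
\label{wkb}
\end{equation}
Here $\theta$ and the $U_j$ are formal power series in $x$, and from now on $k=d\theta$.

Since $\partial Q/\partial k\neq0$, the equation $Q(x;d\theta,d\theta)=0$ can be solved order by order in $x$. By (\ref{det}), $\det P$ has a simple zero, so $P(x,d\theta)$ has corank one. Let $r$ and $l$ be its right and left null vectors. Substituting (\ref{wkb}) in (\ref{P}), and dividing each row by its leading power of $\tau$, gives
\begin{equation}
PU_j+P_1U_{j-1}+P_2U_{j-2}=0,\qquad U_{-1}=U_{-2}=0 .
\label{rec}
\end{equation}
The operator $P_1$ is $(\partial P/\partial k_a)\partial_a$ plus terms of order zero, and $P_2$ is a differential operator. Equation (\ref{rec}) fixes $U_j$ up to a term $\phi_jr$. The next equation is solvable if and only if $l(P_1U_j+P_2U_{j-1})=0$. This is a linear first-order equation for $\phi_j$ along the vector $l(\partial P/\partial k_a)r$. By Jacobi's formula for the derivative of a determinant, that vector is a non-zero multiple of $Q^{ab}k_b$. So each $\phi_j$ can be found as a formal series, with $\phi_0(0)\neq0$. By (\ref{block}), the frame part of $U_0$ is (\ref{scalar}).

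The series so obtained satisfies all the original linearised equations, by the following three steps.
\begin{enumerate}
\item Suppose $\delta I\neq0$, and let $Y$ be its leading coefficient in $\tau$. Then $\Pi Y=0$. Linearising (\ref{C}) and using $\delta C=0$ gives also $A\wedge k\wedge Y=0$. By the choice of $\Pi$ we get $Y=0$, a contradiction. So $\delta I=0$.
\item In the same way, $\Pi'\delta J=0$ and $d\,\delta J=\delta N=0$ give $\delta J=0$.
\item The coordinate invariance of (\ref{L}) expresses $\nabla^aE_{ab}$ linearly in $I$, $J$ and their first derivatives. Hence $\nabla^a\delta E_{ab}=0$. The divergence of $\hat E=0$ then gives $\Box Z_b+R_{bc}Z^c=0$. Since $k^2\neq0$, the leading coefficient of $Z$ vanishes. So $Z=0$ and $\delta E=0$.
\end{enumerate}

It remains to turn the series into an estimate. Let $\Gamma$ be a closed convex cone with vertex $0$ and non-empty interior, and suppose that ${\rm Re}\,k_0\cdot x<0$ on $\Gamma\setminus\{0\}$. If ${\rm Re}\,k_0$ is timelike, then after a possible change of sign of $k_0$ we may take for $\Gamma$ the solid past light cone in normal coordinates. Let $D$ be a small compact piece of $\Gamma$ containing the vertex, cut off by a hyperplane, and let $\Sigma$ be its base.

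By Borel's lemma, choose smooth functions $\theta$ and $U_j$ with the Taylor series found above. If $D$ is small enough, then ${\rm Re}\,\theta\le-\kappa|x|$ on $D$ for some $\kappa>0$. Let $U_\tau$ be the sum (\ref{wkb}) stopped at $j=M$, and let ${\bf L}U=(\delta E,\delta I,\delta J,Z)$. Then ${\bf L}U_\tau$ is $e^{\tau\theta}$ times a finite sum of powers of $\tau$. The coefficients of $\tau^2,\dots,\tau^{2-M}$ vanish to infinite order at $0$. Moreover $|x|^se^{-\kappa\tau|x|}=O(\tau^{-s})$ for every $s\geq 0$. Hence
\begin{equation}
\|{\bf L}U_\tau\|_{C^m(D)}=O(\tau^{m+1-M}).
\end{equation}
On $\Sigma$, $U_\tau$ and all its derivatives are exponentially small. At the vertex, by (\ref{dT}),
\begin{equation}
\delta T^a{}_{bc}(0)=\tau f\,k^a(k_bA_c-k_cA_b)+O(1),\qquad f\neq0 .
\label{grow}
\end{equation}
Since ${\bf L}$ is real, we may replace $U_\tau$ by whichever of its real and imaginary parts retains this growth.

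The growth is not a coordinate effect. Suppose that vector fields $X_\tau$, vanishing on $\Sigma$, generated gauge transformations that made $U_\tau$ bounded in $C^1(D)$. Since $U_\tau$ is bounded in $C^0(D)$, so is the Lie derivative $dX^a+X^b\iota_bT^a$ of the coframe. Integration along a segment from $\Sigma$ to the vertex then bounds $X_\tau(0)$. The scalars $\delta T^a{}_{bc}$ change under the transformation only by $X(T^a{}_{bc})$. They would thus be bounded at $0$, which contradicts (\ref{grow}). We have proved our main result.

\begin{theorem}
Take any smooth solution of {\rm(\ref{J})--(\ref{E})}, for any $\mu\neq0$ and any $\Lambda$, and any point at which $A^2\neq0$. Let $D$ be a sufficiently small past light cone of that point, with spacelike base $\Sigma$. For all $m$ and $s$ there are real smooth perturbations $U_\tau$ such that, as $\tau\to\infty$,
\begin{equation}
\|{\bf L}U_\tau\|_{C^m(D)}+\sum_{|\gamma|\le m}\sup_\Sigma|\partial^\gamma U_\tau|=O(\tau^{-s}),
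\end{equation}
while the torsion perturbation at the vertex grows like $\tau$. No gauge transformation that is trivial on $\Sigma$ removes the growth. Hence the torsion at a point is not controlled by the Cauchy data and sources in its causal past, even with an arbitrary finite loss of derivatives.
\end{theorem}

Matter coupled to the metric alone enters only through (\ref{E}), so it changes neither (\ref{block}) nor the criterion of Theorem 2. A minimally coupled scalar field adds to (\ref{P}) one diagonal block $k^2$, and the proof of Theorem 3 goes through unchanged.

\section{Exact backgrounds and the motion of spinless particles}

One might hope that a torsion wave is merely faster than light, and that the theory is well posed with respect to some wider cone. We now show that this can fail arbitrarily close to flat space. Take $\Lambda=0$ and the Bianchi II coframe (see \cite{HKS} for such cosmologies)
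\begin{equation}
e^0=dt,\quad e^1=a(t)(dx+y\,dz),\quad e^2=b(t)\,dy,\quad e^3=b(t)\,dz .
\label{bianchi}
\end{equation}
Put $p=\dot a/a$, $q=\dot b/b$ and $\gamma=a/b^2$. Then $H=\gamma\,e^1\wedge e^2\wedge e^3$ and $v=(p+2q)\,dt$. Equation (\ref{J}) gives $A=(\gamma/\mu)\,dt$, and (\ref{I}) holds identically. From (\ref{B}),
\begin{equation}
B=\frac{\gamma^2}{\mu}\,{\rm diag}(0,1,0,0),\qquad \Bb=\frac{\gamma^2}{2\mu}\,{\rm diag}(1,1,-1,-1).
\end{equation}
With $\rho=(1-2/\mu)\gamma^2/4$, equation (\ref{E}) reduces to
\begin{equation}
2pq+q^2=\rho,\qquad 2\dot q+3q^2=3\rho,\qquad \dot p+\dot q+p^2+pq+q^2=-\rho .
\end{equation}
The last two equations, together with $\dot\rho=2(p-2q)\rho$, imply
\[
\frac{d}{dt}(2pq+q^2-\rho)=-(p+2q)(2pq+q^2-\rho).
\]
So the initial values $a=b=q=1$, $p=(\rho-1)/2$ give a local vacuum solution for every $\mu\neq0$. On it the scalar wave associated with $\Bb$ has the dispersion relation
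\begin{equation}
\omega^2=-k_1^2+k_2^2+k_3^2 ,
\end{equation}
whatever the value of $\mu$ and the strength of the torsion.

Let $\Gamma$ now be any closed convex cone with non-empty interior that contains no straight line. The real covectors that are negative on $\Gamma\setminus\{0\}$ form a non-empty open set. Choose $\zeta$ in this set with $\Bb(\zeta,\zeta)\neq0$. Because $\Bb$ has signature $(2,2)$, there is a real $\zeta'$ with $\Bb(\zeta,\zeta')=0$ and $\Bb(\zeta',\zeta')=\Bb(\zeta,\zeta)$. Then $\zeta+i\zeta'$ is a root of $\Bb$. The quadric of $\Bb$ is irreducible and differs from the light cone, so a small displacement makes this root regular. The proof of Theorem 3 therefore applies to $\Gamma$.

The argument uses only $A^2\neq0$ and the signature of $\Bb$. Both persist under $C^1$-small changes of the coframe. Furthermore, $e^a\to s\,e^a$ with $A$ fixed maps solutions with $\Lambda=0$ to solutions. For large $s$, after rescaling the coordinates, the coframe is as close as we please to a flat one, in any $C^m$ norm on any bounded region. This gives the following.

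\begin{theorem}
For every $\mu\neq0$ there are local vacuum solutions, arbitrarily close to Minkowski space, on which the conclusion of Theorem 3 holds with the light cone replaced by any such cone $\Gamma$. The same is true of all solutions sufficiently $C^1$-close to them. No choice of time direction and of finite propagation speed gives a stable linearised Cauchy problem on these solutions.
\end{theorem}

Two further backgrounds illustrate Theorems 1 and 2. On an isotropic background with $A\neq0$, such as a closed Friedmann universe with its left-invariant frame, (\ref{ids}) forces $B\propto{\rm diag}(0,1,1,1)$. One scalar is then instantaneous. The other has $c^2=1/3$, however large the radius of the universe.

The exceptional case of Theorem 2 is realised by plane-fronted waves (compare \cite{MHN}). Take the metric $-2e^+e^-+dx^2+dy^2$, with $e^1=dx$, $e^2=dy$ and
\[
e^+=dt,\qquad e^-=dz+\Phi(t,x,y)\,dt+F(t)(x\,dy-y\,dx).
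\]
Here $v=0$, $A$ is a constant multiple of $F\,dt$, and (\ref{I}) holds. Where $F\neq0$, $B$ is a non-zero multiple of $A\otimes A$. For $\Lambda=0$, equation (\ref{E}) reduces to a Poisson equation for $\Phi$ in $(x,y)$, with source proportional to $F^2$.

We finally let a scalar torsion wave hit a ring of spinless particles, which follow geodesics of the metric. Take a purely imaginary regular root in (\ref{wkb}), so that the wave oscillates with a frequency $\omega$ proportional to $\tau$. The eikonal and transport equations can then be solved along real rays, and $\theta$ and the $U_j$ are smooth functions near the origin.

By (\ref{scalar}), the metric part of $U_0$ vanishes. In the $\hat E$ rows of (\ref{rec}) with $j=1$, the only source is then the symbol of $\delta B^{ab}$ acting on $U_0$. It is built from $A\wedge[\delta T^a]$, which vanishes because $[\delta T^a]=fk^a\,k\wedge A$. Since $k^2\neq0$, the metric part of $U_1$ vanishes too. Thus $h=O(\tau^{-2})$, and the perturbation of the Riemann tensor is $O(1)$. The contortion perturbation $\delta K$, on the other hand, is of order $\tau$ by (\ref{grow}). On a fixed background, the tidal acceleration of a ring of size $l$ therefore satisfies
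\begin{equation}
\frac{|\delta\ddot l\,|}{l}=O(\omega^{-1})\,|\delta K|\qquad(\omega\to\infty).
\end{equation}
The relation of \cite{GdA} would give $|\delta\ddot l\,|/l=\omega|\delta K|$, as is appropriate for a spin-2 wave on flat space. For the scalar waves it overestimates the response by at least two powers of the frequency. It therefore cannot be used to convert the strain in a detector such as LISA into their contortion.

\section{Conclusions}

On a background with axial torsion, one-parameter teleparallel gravity has the characteristic polynomial $(k^2)^4B(k,k)\Bb(k,k)$. It describes two spin-2, two spin-1 and two spin-0 modes. The sum rule (\ref{sum}) prevents the two scalars from both being causal, except on null radiation. Wherever the axial torsion is timelike or spacelike, the linearised equations have no causal stability estimate. Arbitrarily close to flat space there are open sets of solutions on which they have none for any finite speed.

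These results have definite limits. The spin-2 and spin-1 modes were obtained at the level of the principal symbol, while the scalars were constructed to all orders. For null $A$ the two cones coincide: Theorem 2 applies, but Theorem 3 does not. The case $A=0$, where $B$ vanishes and the characteristic polynomial degenerates, is not treated. All statements concern arbitrarily short wavelengths, so they do not exclude using the theory below a cutoff. It remains open whether some solutions are well posed with respect to a cone wider than the light cone.

\begin{thebibliography}{99}
\bibitem{GdA} L.~C. Garcia de Andrade, \emph{Gravitational and torsion waves in linearised teleparallel gravity}, arXiv preprint (June 2002).
\bibitem{HS} K. Hayashi and T. Shirafuji, Phys. Rev. D {\bf 19} (1979) 3524.
\bibitem{MHN} F. M\"uller-Hoissen and J. Nitsch, Phys. Rev. D {\bf 28} (1983) 718.
\bibitem{HKPU} M. Hohmann, M. Kr\v{s}\v{s}\'ak, C. Pfeifer and U. Ualikhanova, Phys. Rev. D {\bf 98} (2018) 124004.
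\bibitem{GSV} A. Golovnev, A.~N. Semenova and V.~P. Vandeev, \emph{Gravitational waves in New General Relativity}, arXiv:2309.02853.
\bibitem{BBDH} S. Bahamonde, D. Blixt, K.~F. Dialektopoulos and A. Hell, \emph{Revisiting stability in New General Relativity}, arXiv:2404.02972.
\bibitem{Kop} W. Kopczy\'nski, J. Phys. A {\bf 15} (1982) 493.
\bibitem{Nes} J.~M. Nester, Class. Quantum Grav. {\bf 5} (1988) 1003.
\bibitem{CCN} W.-H. Cheng, D.-C. Chern and J.~M. Nester, Phys. Rev. D {\bf 38} (1988) 2656.
\bibitem{TB} K. Tomonari and D. Blixt, \emph{Degrees of freedom of New General Relativity I}, arXiv:2410.15056.
\bibitem{BJD} J. Beltr\'an Jim\'enez and K.~F. Dialektopoulos, \emph{Non-linear obstructions for consistent New General Relativity}, arXiv:1907.10038.
\bibitem{CNY} H. Chen, J.~M. Nester and H.-J. Yo, Acta Phys. Polon. B {\bf 29} (1998) 961.
\bibitem{OINC} Y.~C. Ong, K. Izumi, J.~M. Nester and P. Chen, Phys. Rev. D {\bf 88} (2013) 024019.
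\bibitem{HKS} M. Hohmann, P.~M. Kull and M. Saal, \emph{Bianchi cosmologies with four-dimensional groups of motion in New General Relativity}, arXiv:2611.26474.
\bibitem{LCY} D.~F. L\'opez, A.~A. Coley and B. Yildirim, \emph{On non-vacuum black holes in new general relativity}, arXiv:2602.12496.
\bibitem{VZ} G. Velo and D. Zwanziger, Phys. Rev. {\bf 188} (1969) 2218.
\bibitem{Lax} P.~D. Lax, Duke Math. J. {\bf 24} (1957) 627.
\bibitem{Miz} S. Mizohata, J. Math. Kyoto Univ. {\bf 1} (1961) 109.
\bibitem{IP} V.~Ya. Ivrii and V.~M. Petkov, Russian Math. Surveys {\bf 29}, no. 5 (1974) 1.
\end{thebibliography}

\end{document}
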